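\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheoremstyle{dashed}{1em}{1em}{\itshape}{}{\bfseries}{. ---}{0.5em}{}
\theoremstyle{dashed}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\swapnumbers
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\subsectiondash}[1]{\subsection{#1}\textbf{---}\;}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
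\newcommand{\fm}{\mathfrak{m}}

\title{Frobenius--Tschirnhausen ampleness via stabilizers along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cheng and \"Ozavc{\i} determined which generalized Grassmannians of classical
type or type \(\mathrm{G}_2\) have ample Frobenius-trace kernel. We give a
short proof of their classification. The kernel is ample exactly when the
stabilizer Lie algebras of the points of a single line generate the Lie algebra
of the group, and this condition can be read off the Dynkin diagram. The same
argument settles types \(\mathrm{E}\) and \(\mathrm{F}_4\) in every
characteristic.
\end{abstract}
\maketitle

\section*{Introduction}

Finite coverings of homogeneous spaces tend to have positive Tschirnhausen
bundles. Over the complex numbers, Lazarsfeld proved in \cite{Laz} that
\((f_*\sO_Y/\sO_X)^\vee\) is ample for every smooth connected covering
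\(f \colon Y \to X\) of \(X = \PP^n\). After work of Kim and Manivel
\cite{KM}, Du and Fang \cite{DF} recently extended this, by means of Hodge
modules, to all rational homogeneous spaces of Picard rank \(1\).

In characteristic \(p > 0\), the same question may be asked of the Frobenius
morphism. For a smooth projective variety \(X\), put
\[
\sB_X := F_*\sO_X/\sO_X
\quad\text{and}\quad
\sE_X := \sB_X^\vee.
\]
The bundle \(\sE_X\) is the \emph{Frobenius-trace kernel}, and \(X\) is called
\emph{Frobenius--Tschirnhausen ample} when it is ample. Carvajal-Rojas and
Patakfalvi began the study of this condition in \cite{CRP}, treating projective
spaces and quadrics among other examples, and Mallory found obstructions coming
from subvarieties in \cite{Mal}. Cheng and \"Ozavc{\i} then decided it in
\cite[Theorem 3]{CO} for the generalized Grassmannians of classical type and of
type \(\mathrm{G}_2\). Our purpose is to give a simpler proof of that
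classification, in a form which applies to all types.

Let \(X = \GG/\PP\), where \(\GG\) is simple and \(\PP\) is the reduced maximal
parabolic subgroup omitting a simple root \(\alpha\). Let \(r \in \{1,2,3\}\)
be the ratio of the squared lengths of long and short roots.

\begin{IntroTheorem}\label{main}
The variety \(X\) fails to be Frobenius--Tschirnhausen ample if and only if
\(p \leq r\) and deleting \(\alpha\) from the Dynkin diagram leaves a connected
component made up of short roots. Explicitly, the exceptions are:
\begin{enumerate}
\item \(\mathrm{C}_m/\PP_k = \mathbf{SGr}(k,2m)\), for \(2 \leq k \leq m\) and
\(p = 2\);
\item \(\mathrm{B}_m/\PP_{m-1} = \mathbf{OGr}(m-1,2m+1)\), for \(p = 2\);
\item the \(\mathrm{G}_2\)-Grassmannian \(\mathrm{G}_2/\PP_2\), for
\(p = 2,3\); and
\item \(\mathrm{F}_4/\PP_2\) and \(\mathrm{F}_4/\PP_3\), for \(p = 2\).
\end{enumerate}
\end{IntroTheorem}

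Outside types \(\mathrm{E}\) and \(\mathrm{F}_4\), this is
\cite[Theorem 3]{CO}. In those two types it confirms the prediction, made in
the introduction of \cite{CO}, that ampleness holds whenever \(p \neq 2\).

The proof in \cite{CO} obtains ampleness from Frobenius splittings, built type
by type out of minors and Pfaffians. It handles the exceptions by separate
arguments with inseparable coverings and Chern classes. Here both directions
come from one criterion. Write \(\fp_x \subset \fg\) for the Lie algebra of the
stabilizer of \(x \in X\), and \(\ell \subseteq X\) for the Schubert line.

\begin{IntroTheorem}\label{criterion}
The bundle \(\sE_X\) is ample if and only if the \(\fp_x\) with \(x \in \ell\)
generate \(\fg\) as a Lie algebra.
\end{IntroTheorem}

The point is to pull back by Frobenius once more. The bundle \(F^*\sB_X\) sits
inside a trivial bundle, with fibre at \(x\) the functions on the Frobenius
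kernel of \(\GG\) that are killed by \(\fp_x\), modulo constants. Ampleness
thus fails exactly when one non-constant function is killed by infinitely many
\(\fp_x\), and Borel's fixed point theorem moves these points onto \(\ell\).
This is carried out in \S\ref{s-stabilizers}. Theorem \ref{main} then follows
in \S\S\ref{s-ampleness}--\ref{s-exceptions} from the structure constants of a
Chevalley basis. For instance, on the quadric threefold in characteristic
\(2\), the stabilizers along \(\ell\) all lie in the subalgebra of \(\fg\)
obtained by leaving out the lowest root space.

The ample cases in \cite{CO} are deduced from global generation of
\(\sE_X(-1)\), where \(\sO_X(1)\) is the ample generator of the Picard group.
We do not need this, but it also has a proof without explicit computation,
given as a supplement in \S\ref{s-generation}. The statement contains
\cite[Theorem 4.1]{CO}.

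\begin{IntroTheorem}\label{generation}
If \(X\) is not an exception in Theorem \ref{main}, then \(\sE_X(-1)\) is
globally generated, except possibly for \(\mathrm{F}_4/\PP_4\) when \(p = 2\).
\end{IntroTheorem}

Several ideas come from earlier work. Frobenius kernels were brought to this
problem in \cite[\S3]{CO}, and \S\ref{s-generation} follows the strategy laid
out there. Testing a globally generated bundle by the finiteness of a map to
projective space goes back to Gieseker \cite{Gie}. The reduction to invariant
curves appears in \cite{HMP} for toric varieties and in \cite{BHN} for flag
varieties. Theorem \ref{criterion} is an infinitesimal relative of Chow's
notion of a subvariety generating a homogeneous space \cite{Chow}. The
subalgebras in \S\ref{s-exceptions} are known from the theory of non-reduced
parabolic subgroups: they come from the ideal of short roots in
\cite[\S7.1]{CGP} and, for \(\mathrm{G}_2\) in characteristic \(2\), from the
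exotic examples of Maccan \cite{Mac}.

No result of \cite{CO} is used below, and we do not treat its Theorems 1 and
2, on contractions and on hypersurfaces. We note in passing that Theorem 1
there rests on \cite[Lemma 1.1]{CO}, whose proof invokes the assertion that
finite direct images preserve anti-ampleness. That assertion fails for
Frobenius in general: a line bundle \(L\) of degree \(-1\) on a curve of genus
\(g \geq 2\) has \(\deg F_*L = (p-1)(g-1) - 1 \geq 0\). This does not refute
the lemma, but we do not know how to complete its proof.

\smallskip
\noindent\textbf{Notation. ---}
We work over an algebraically closed field \(\kk\) of characteristic \(p > 0\)
and take \(\GG\) simply connected, which does not change \(X\). Fix a maximal
torus and a Borel subgroup \(\TT \subset \BB \subseteq \PP\), with roots
\(\Phi \supset \Phi^+\), and let \(\ft\), \(\fp\), \(\fg\) be the Lie algebras
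of \(\TT\), \(\PP\), \(\GG\). Simple roots are numbered as in Bourbaki, and all
roots count as long when \(r = 1\). We write \(e_\beta\) for the root vectors
of a Chevalley basis, \(o \in X\) for the base point, and \(s := s_\alpha\).
Projective bundles parameterize lines, so a bundle is ample when \(\sO(1)\) is
ample on the projectivization of its dual.

\section{Stabilizers}\label{s-stabilizers}
This section proves Theorem \ref{criterion} by describing \(F^*\sB_X\) in terms
of the subalgebras \(\fp_x\).

\subsectiondash{The Frobenius kernel}\label{kernel}
Let \(A := \kk[\GG_1] = \sO_{\GG}/\fm_1^{[p]}\) be the coordinate ring of the
Frobenius kernel of \(\GG\). The group \(\GG\) acts on \(A\) by conjugation,
and \(\fg\) acts by the derivations coming from right translation. Recall that
\(A\) is dual to the restricted enveloping algebra \(u(\fg)\): see
\cite[I.9.6]{Jan}. Hence the space \(A^{\fq}\) of functions killed by a
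restricted subalgebra \(\fq \subseteq \fg\) is dual to \(u(\fg)/u(\fg)\fq\),
and the restricted Poincar\'e--Birkhoff--Witt theorem gives
\[
\dim A^{\fq} = p^{\dim \fg/\fq}.
\]
In particular, \(\fq\) kills a non-constant function if and only if
\(\fq \neq \fg\).

\begin{Lemma}\label{subbundle}
The bundle \(F^*\sB_X\) is a subbundle of \(\sO_X \otimes (A/\kk)\), with fibre
\(A^{\fp_x}/\kk\) at \(x \in X\).
\end{Lemma}

\begin{proof}
Since \(\GG_1\) fixes \(p\)-th powers in \(\sO_X\), the formula
\(a \otimes f \mapsto a(x)f(gx)\) defines an \(\sO_X\)-linear map
\[
F^*F_*\sO_X = \sO_X \otimes_{\sO_X^p} \sO_X
\longrightarrow \sO_{X \times \GG_1} = \sO_X \otimes A.
\]
Its fibre at \(x\) is the pullback \(\sO_X/\fm_x^{[p]} \to A\) along the orbit
map \(g \mapsto gx\). As \(\PP\) is reduced, the orbit map \(\GG \to X\) is
smooth, so local coordinates at \(x\) pull back to part of a system of local
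coordinates at \(1\). The map on fibres is therefore injective. Its image is
invariant under right translation by the Frobenius kernel of the stabilizer, so
it lies in \(A^{\fp_x}\). Both spaces have dimension \(p^{\dim X}\), so they
agree. Now divide by the constants.
\end{proof}

\subsectiondash{The Schubert line}\label{line}
The line \(\ell = \overline{\BB so}\) is the orbit of \(o\) under the subgroup
\(\GG_\alpha\) generated by the root subgroups of \(\pm\alpha\). Every closed
\(\BB\)-stable subset of \(X\) of positive dimension contains \(\ell\). Indeed,
it contains a Schubert variety \(\overline{\BB wo}\) with \(w \neq 1\) a minimal
coset representative. Reduced words for such a \(w\) end in \(s\), so
\(w \geq s\) in the Bruhat order.

Let \(\fh \subseteq \fg\) be the Lie subalgebra generated by the \(\fp_x\) with
\(x \in \ell\). It is \(\TT\)-stable and contains \(\ft\), so it is spanned by
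\(\ft\) and some of the \(e_\beta\). Since \(\ft^{[p]} \subseteq \ft\) and
\(e_\beta^{[p]} = 0\), Jacobson's formula for the \(p\)-th power of a sum shows
that \(\fh\) is restricted.

\begin{proof}[Proof of Theorem \ref{criterion}]
As \(F\) is finite and surjective, \(\sE_X\) is ample if and only if
\(F^*\sE_X\) is. By \ref{subbundle}, the line bundle \(\sO(1)\) on
\(\PP(F^*\sB_X)\) is pulled back along the projection
\[
\pi \colon \PP(F^*\sB_X) \subseteq X \times \PP(A/\kk)
\longrightarrow \PP(A/\kk).
\]
So \(\sE_X\) is ample if and only if \(\pi\) is finite. The fibre of \(\pi\)
over the class of a non-constant \(f \in A\) is, as a set,
\[
Z_f := \{x \in X : \fp_x \cdot f = 0\},
\]
and \(Z_{gf} = gZ_f\) for \(g \in \GG\).

If \(\fh \neq \fg\), then \(\fh\) kills a non-constant \(f\) by \ref{kernel}.
Then \(\ell \subseteq Z_f\), and \(\pi\) is not finite.

Conversely, suppose that \(\pi\) is not finite. Since \(\pi\) is proper, the
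classes \([f]\) with \(\dim Z_f > 0\) form a nonempty closed \(\GG\)-stable
subset of \(\PP(A/\kk)\). By Borel's fixed point theorem, one such class
\([f]\) is fixed by \(\BB\). Then \(Z_f\) is \(\BB\)-stable, so it contains
\(\ell\) by \ref{line}. Thus the generators of \(\fh\), and hence all of
\(\fh\), kill the non-constant function \(f\). Therefore \(\fh \neq \fg\).
\end{proof}

\section{Ampleness}\label{s-ampleness}
We now show that \(\fh = \fg\) outside the exceptions of Theorem \ref{main}. In
nearly all cases, the two stabilizers \(\fp_o = \fp\) and \(\fp_{so} = s\fp\)
suffice.

\subsectiondash{Root strings}\label{strings}
Let \(\beta \neq \pm\gamma\) be roots. The \(\gamma\)-string through \(\beta\)
consists of the roots of the form \(\beta + i\gamma\). It is unbroken and is
reversed by \(s_\gamma\). It has at most \(r + 1\) members, and at most \(2\)
if \(\gamma\) is long. Its two ends have the same length and, by convexity, any
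interior member is strictly shorter. If \(\beta + \gamma\) is a root, then
\[
[e_\gamma, e_\beta] = \pm(a+1)e_{\beta+\gamma},
\quad\text{where \(a\) is maximal such that \(\beta - a\gamma \in \Phi\)}.
\]
See \cite[\S\S9.4, 25.2]{Hum}. Call \(\gamma\) \emph{tame} if \(p > r\) or
\(\gamma\) is long. In that case every \(\gamma\)-string has at most \(p\)
members, so \(a + 1 < p\), and \([e_{\pm\gamma},e_\beta] \neq 0\) whenever
\(\beta \pm \gamma\) is a root.

\begin{Proposition}\label{tame}
If every neighbour of \(\alpha\) in the Dynkin diagram is tame, then \(\fp\)
and \(s\fp\) generate \(\fg\). In particular, \(\sE_X\) is ample.
\end{Proposition}

\begin{proof}
The subalgebra they generate is \(\TT\)-stable, so it is spanned by \(\ft\) and
the \(e_\beta\) for \(\beta\) in some set \(S \supseteq \Phi^+\). It is enough
to show that \(S\) is stable under each simple reflection \(s_\gamma\), since
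\(S\) is then stable under the Weyl group and so equals \(\Phi\).

If \(\gamma = \alpha\), then \(s_\gamma\) exchanges \(\fp\) and \(s\fp\). If
\(\gamma\) is neither \(\alpha\) nor a neighbour, then \(s_\gamma\) preserves
\(\fp\) and commutes with \(s\), so it preserves \(s\fp\) as well. If
\(\gamma\) is a neighbour, then \(e_{\pm\gamma} \in \fp\). By tameness, \(S\)
contains the whole \(\gamma\)-string through each of its members other than
\(\pm\gamma\), and so it is stable under \(s_\gamma\).
\end{proof}

\subsectiondash{The remaining cases}\label{remaining}
Proposition \ref{tame} applies unless \(p \leq r\) and \(\alpha\) has a short
neighbour. When \(p \leq r\), the Dynkin diagram is a chain, which we order so
that the long roots come first. The first node is long, so deleting \(\alpha\)
leaves a component of short roots exactly when \(\alpha\) is followed by a
short node. This gives the list in Theorem \ref{main}. A node which has a short
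neighbour but is not followed by a short node must be the last one. Only two
cases therefore remain, both with \(p = 2\).

The first is \(\mathrm{C}_m/\PP_1 = \PP^{2m-1}\) with \(m \geq 3\). This
variety is also of type \(\mathrm{A}\), so \(\sE_X\) is ample by \ref{tame}.
Theorem \ref{criterion} then shows that \(\fh = \fg\) for the symplectic group
as well.

The second is \(\mathrm{F}_4/\PP_4\). Apply the first case to the subgroup of
type \(\mathrm{C}_3\) with simple roots \(\alpha_4,\alpha_3,\alpha_2\), whose
Schubert line is again \(\ell\). It shows that \(\fh\) contains the Lie algebra
of this subgroup. Hence \(\fh\) contains the parabolic subalgebra \(\fp'\)
omitting \(\alpha_1\). The reflection \(s_{\alpha_1}\) fixes \(o\) and
normalizes \(\GG_{\alpha_4}\), so it preserves \(\ell\) and \(\fh\). Thus
\(\fh\) also contains \(s_{\alpha_1}\fp'\). The only neighbour of \(\alpha_1\)
is long, so \ref{tame}, applied to \(\alpha_1\), gives \(\fh = \fg\).

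\section{Exceptions}\label{s-exceptions}
To finish the proof of Theorem \ref{main}, we place all the stabilizers along
\(\ell\) in a proper subalgebra.

\subsectiondash{Roots along the line}\label{psi}
Let \(\Psi\) consist of the positive roots, the root \(-\alpha\), and the
\(\alpha\)-strings through the negative roots of \(\PP\). The set
\(\Psi \setminus \{\pm\alpha\}\) is a union of \(\alpha\)-strings, so the span
of \(\ft\) and the \(e_\beta\) with \(\beta \in \Psi\) is stable under
\(\GG_\alpha\). This span contains \(\fp\), and hence every \(\fp_x\) with
\(x \in \ell\).

If \(\beta\) is a negative root of \(\PP\), then it does not involve
\(\alpha\), so \(\beta + \alpha\) is not a root. Thus \(\beta\) is an end of
its \(\alpha\)-string, whose members \(\beta - i\alpha\) are no longer than
\(\beta\).

\begin{Proposition}\label{not-ample}
Suppose that \(p \leq r\) and that deleting \(\alpha\) from the Dynkin diagram
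leaves a component \(J\) of short roots. Then \(\fh \neq \fg\), so \(\sE_X\) is
not ample.
\end{Proposition}

\begin{proof}
It suffices to find a nonempty set \(M \subseteq \Phi \setminus \Psi\) such
that \([e_\gamma,e_\beta] = 0\) whenever \(\beta,\gamma \in \Phi \setminus M\)
and \(\beta + \gamma \in M\). For then \(\ft\) and the \(e_\beta\) with
\(\beta \notin M\) span a proper subalgebra, which contains \(\fh\) by
\ref{psi}.

Suppose first that \(p = r\). Choose \(\delta \in J\), and let \(M\) be the set
of long roots in which \(\delta\) has negative coefficient. It contains the
lowest root. A root of \(\Psi\) with negative \(\delta\)-coefficient has the
form \(\beta - i\alpha\), where \(\beta\) is a negative root of \(\PP\)
involving \(\delta\). The support of \(\beta\) is connected and avoids
\(\alpha\), so it lies in \(J\). Hence \(\beta\) is short, and so is
\(\beta - i\alpha\) by \ref{psi}. Thus \(M\) is disjoint from \(\Psi\).

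Now let \(\mu = \beta + \gamma \in M\) with \(\beta,\gamma \notin M\). One of
the summands, say \(\gamma\), has negative \(\delta\)-coefficient, and is
therefore short. The long root \(\mu\) is an end of its \(\gamma\)-string,
which contains \(\beta = \mu - \gamma\). So \(\langle\mu,\gamma^\vee\rangle\)
is positive, and it equals \(r\) because \(\mu\) is long and \(\gamma\) is
short. The string is thus \(\mu, \mu - \gamma, \ldots, \mu - r\gamma\), and
\ref{strings} gives \([e_\gamma,e_\beta] = \pm r e_\mu = 0\).

The only case with \(p < r\) is \(\mathrm{G}_2/\PP_2\) with \(p = 2\). Here
\(\Psi = \Phi^+ \cup \{-\alpha_1, -\alpha_2, -\alpha_1-\alpha_2\}\) is the set
of roots of height at least \(-2\), and we take \(M = \Phi \setminus \Psi\).
The only pair of roots in \(\Psi\) with sum in \(M\) is
\(\{-\alpha_1, -\alpha_1-\alpha_2\}\), and
\([e_{-\alpha_1}, e_{-\alpha_1-\alpha_2}] = \pm 2e_{-2\alpha_1-\alpha_2} = 0\).
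\end{proof}

Together, \ref{tame}, \ref{remaining}, and \ref{not-ample} prove Theorem
\ref{main}. \qed

\section{Global generation}\label{s-generation}
This section proves Theorem \ref{generation} and plays no part in the proof of
Theorem \ref{main}. As in \cite[\S3]{CO}, we compute with Frobenius jets at
\(o\) and look for special splittings. It turns out that one splitting is
enough, and that Schubert calculus supplies it.

\subsectiondash{The Schubert divisor}\label{divisor}
Let \(D := \overline{\BB^- so}\) be the opposite Schubert divisor, cut out by a
section \(t_0\) of \(\sO_X(1)\), and put \(t_1 := s t_0\). The Schubert
divisors of \(D\) are the \(D_\gamma := \overline{\BB^- s_\gamma so}\), with
\(\gamma\) a neighbour of \(\alpha\). Chevalley's formula \cite{Che} reads
\[
\operatorname{div}(t_1\rvert_D) =
\sum\nolimits_\gamma -\langle\alpha,\gamma^\vee\rangle D_\gamma.
\]
Maps \(F_*\sO_X \to \sO_X\) are identified with sections of \(\omega_X^{1-p}\).
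We use the following standard facts from \cite[Theorems 1.4.10, 2.2.5, 3.1.1,
and 3.2.2]{BK}. The variety \(X\) has a Frobenius splitting compatible with
\(D\) and all the \(D_\gamma\). A splitting of a smooth variety which is
compatible with a prime divisor vanishes along it to order at least \(p-1\).
Finally, \(D\) is normal, and sections of \(\sO_D(j)\) extend to \(X\) for all
\(j \geq 0\).

\begin{Lemma}\label{splitting}
If the neighbours of \(\alpha\) are tame, then there is a map
\(\phi \colon F_*\sO_X \to \sO_X(-D)\) with \(\phi(t_1/t_0) = 1\) on
\(X \setminus D\).
\end{Lemma}

\begin{proof}
Write the compatible splitting as \(\sigma = t_0^{p-1}\sigma_1\). By
adjunction, \(\sigma_1\) restricts to the induced splitting on the smooth locus
of \(D\), so \(\sigma_1\rvert_D\) vanishes to order at least \(p-1\) along each
\(D_\gamma\). Tameness gives \(-\langle\alpha,\gamma^\vee\rangle \leq p-1\).
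Since \(D\) is normal, \(t_1\rvert_D\) divides \(\sigma_1\rvert_D\). The Fano
index of \(X\) is at least \(2\), so \(\omega_X^{1-p}(-p)\) has nonnegative
degree, and the quotient extends to a section \(\sigma_2\) of this bundle. Thus
\[
\sigma = t_0^{p-1}t_1\sigma_2 + t_0^p\theta
\quad\text{for some section \(\theta\) of \(\omega_X^{1-p}(-p)\)}.
\]
The maps \(\phi := t_0^p\sigma_2\) and \(t_0^p\theta\) take values in
\(\sO_X(-D)\). This sheaf has no global sections, so \(t_0^p\theta\) kills
\(1\). Hence \(\phi(t_1/t_0) = (t_0^{p-1}t_1\sigma_2)(1) = \sigma(1) = 1\).
\end{proof}

\begin{Proposition}\label{generated}
If \(\alpha\) and its neighbours are tame, then \(\sE_X(-1)\) is globally
generated.
\end{Proposition}

\begin{proof}
Root coordinates on \(X \setminus D\) identify the fibre of \(F_*\sO_X\) at
\(o\) with
\[
R := \sO_X/\fm_o^{[p]} = \kk[x_\beta]/(x_\beta^p),
\]
where \(\beta\) runs over the positive roots involving \(\alpha\) and
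\(x_\beta\) has weight \(\beta\). The weight spaces of weights \(0\) and
\(\alpha\) are spanned by \(1\) and \(t_1/t_0\), respectively. Let
\(K \subseteq R\) be the common kernel, on the fibre at \(o\), of all maps
\(F_*\sO_X \to \sO_X(-1)\). These maps kill \(1\), so they are the global
sections of \(\sE_X(-1)\). By homogeneity, we must show that \(K = \kk\). The
subspace \(K\) is stable under \(\PP\). It is also stable under \(\fg\),
because vector fields act \(\sO_X\)-linearly on \(F_*\sO_X\).

Suppose that \(K \neq \kk\), and choose a non-constant weight vector
\(f \in K\) whose weight has minimal height. Then \(e_{-\beta}f\) is constant
for every \(\beta \in \Phi^+\). These constants are not all zero, since the
\(e_{-\beta}\) generate the tangent sheaf near \(o\) and \(f\) is not constant.
So the weight of \(f\) is a positive root \(\beta\), and
\(e_{-\beta}f \neq 0\).

For each simple root \(\gamma \neq \alpha\) we have \(s_\gamma f \in K\), so
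minimality gives \(\langle\beta,\gamma^\vee\rangle \leq 0\). Therefore
\(\langle\beta,\alpha^\vee\rangle > 0\). If \(\beta \neq \alpha\), then
\(\beta - \alpha\) is a positive root, and tameness of \(\alpha\) makes
\(e_{-\beta}\) a multiple of \([e_{-\alpha}, e_{\alpha-\beta}]\). This bracket
kills \(f\), since both vector fields send \(f\) to constants, and that is a
contradiction. So \(\beta = \alpha\) and \(t_1/t_0 \in K\), which contradicts
\ref{splitting}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generation}]
By the description of the diagrams in \ref{remaining}, a non-exceptional \(X\)
satisfies the hypothesis of \ref{generated} unless \(p \leq r\) and \(\alpha\)
is the last node. Apart from \(\mathrm{F}_4/\PP_4\), this leaves the spinor
variety \(\mathrm{B}_m/\PP_m \cong \mathrm{D}_{m+1}/\PP_{m+1}\), the projective
space \(\mathrm{C}_m/\PP_1 \cong \mathrm{A}_{2m-1}/\PP_1\), and the quadric
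\(\mathrm{G}_2/\PP_1 \cong \mathrm{B}_3/\PP_1\). In each case \ref{generated}
applies to the second description.
\end{proof}

\begin{thebibliography}{HMP}

\bibitem[BHN]{BHN}
I. Biswas, K. Hanumanthu, and D. S. Nagaraj,
\emph{Positivity of vector bundles on homogeneous varieties},
arXiv:1904.09310.

\bibitem[BK]{BK}
M. Brion and S. Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CRP]{CRP}
J. Carvajal-Rojas and Zs. Patakfalvi,
\emph{Varieties with ample Frobenius-trace kernel}, arXiv:2110.15035.

\bibitem[C\"O]{CO}
R. Cheng and E. A. \"Ozavc{\i},
\emph{Frobenius--Tschirnhausen ampleness}, arXiv:2608.11304.

\bibitem[Che]{Che}
C. Chevalley,
\emph{Sur les d\'ecompositions cellulaires des espaces \(G/B\)},
Proc. Sympos. Pure Math. 56, Part 1, Amer. Math. Soc., 1994, 1--23.

\bibitem[Cho]{Chow}
W.-L. Chow,
\emph{On meromorphic maps of algebraic varieties},
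Ann. of Math. \textbf{89} (1969), 391--403.

\bibitem[CGP]{CGP}
B. Conrad, O. Gabber, and G. Prasad,
\emph{Pseudo-reductive groups}, 2nd ed., Cambridge Univ. Press, 2015.

\bibitem[DF]{DF}
R. Du and X. Fang,
\emph{Debarre's ampleness conjecture for rational homogeneous spaces},
arXiv:2612.41786.

\bibitem[Gie]{Gie}
D. Gieseker,
\emph{\(p\)-ample bundles and their Chern classes},
Nagoya Math. J. \textbf{43} (1971), 91--116.

\bibitem[HMP]{HMP}
M. Hering, M. Musta\c{t}\u{a}, and S. Payne,
\emph{Positivity for toric vector bundles}, arXiv:0805.4035.

\bibitem[Hum]{Hum}
J. E. Humphreys,
\emph{Introduction to Lie algebras and representation theory},
Grad. Texts in Math. 9, Springer, 1972.

\bibitem[Jan]{Jan}
J. C. Jantzen,
\emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KM]{KM}
M. Kim and L. Manivel,
\emph{On branched coverings of some homogeneous spaces},
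Topology \textbf{38} (1999), 1141--1160.

\bibitem[Laz]{Laz}
R. Lazarsfeld,
\emph{A Barth-type theorem for branched coverings of projective space},
Math. Ann. \textbf{249} (1980), 153--162.

\bibitem[Mac]{Mac}
M. Maccan,
\emph{Projective homogeneous varieties of Picard rank one in small
characteristic}, arXiv:2303.12391.

\bibitem[Mal]{Mal}
D. Mallory,
\emph{Antiampleness and ampleness of the Frobenius cokernel},
arXiv:2510.03193.

\end{thebibliography}
\end{document}
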